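\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\sym}{\operatorname{sym}^2}
\newcommand{\hhalf}{\tfrac{1}{2}}
\newcommand{\summ}{\mathop{{\sum}^{h}}}
\newcommand{\sumk}{\sum_{k\equiv 0 \bmod 2}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Non-vanishing of symmetric square $L$-functions]{A short proof of Khan's non-vanishing theorem for symmetric square $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khan showed that the central value of the symmetric square $L$-function is non-zero for a harmonic proportion of at least $19/27-o(1)$ of the level one Hecke eigenforms, on average over the weight. We give a short proof. It rests on a twisted first moment, which we evaluate in the region of absolute convergence, with the trivial bound for Kloosterman sums and no asymptotics for Bessel or hypergeometric functions. The mollified second moment then reduces to an Euler product and a residue.
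\end{abstract}

\maketitle

\section{Introduction}

An $L$-function is expected to vanish at its central point only when something forces it to. For a single $L$-function this is usually out of reach, but one can often prove that a positive proportion of a family does not vanish. This paper concerns the family of symmetric squares of level one cusp forms.

Let $H_k$ be the basis of normalized Hecke eigenforms for the cusp forms of level one and even weight $k$. Write the $n$-th Fourier coefficient of $f\in H_k$ as $\lambda_f(n)n^{(k-1)/2}$. The function $\lambda_f$ is real and multiplicative, and it obeys the trivial bound $|\lambda_f(n)|\le n^{-1/2}\sum_{d|n}d$. For $\Re(s)>2$ put
\begin{align*}
D_f(s)=\sum_{n\ge1}\frac{\lambda_f(n^2)}{n^s},\qquad L(s,\sym f)=\zeta(2s)D_f(s),
\end{align*}
and let
\begin{align*}
L_\infty(s)=\pi^{-3s/2}2^{-s}\Gamma(\tfrac{s+1}{2})\Gamma(s+k-1).
\end{align*}
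By Shimura \cite{shim}, $L_\infty(s)L(s,\sym f)$ is entire, bounded in vertical strips, and invariant under $s\mapsto 1-s$. The symbol $\summ$ denotes a sum in which $f\in H_k$ carries the positive weight $2\pi^2/((k-1)L(1,\sym f))$. We shall prove the main theorem of \cite{khan}.

\begin{theorem}[Khan]\label{main}
Let $h\ge0$ be a smooth function of compact support in $(0,\infty)$, not identically zero, and fix $0<a<\frac12$. Then for all sufficiently large $K$,
\begin{align*}
\sumk h\Big(\frac kK\Big)\summ_{\substack{f\in H_k\\ L(\frac12,\sym f)\neq0}}1\ \ge\ \Big(1-\frac1{(1+a)^3}\Big)\sumk h\Big(\frac kK\Big)\summ_{f\in H_k}1 .
\end{align*}
\end{theorem}

\noindent Balkanova and Frolenkov \cite{bf2} have recently extended the range to $a<\frac58$, using Voronoi summation in half-integral weight. We do not reprove their extension.

\subsection{Symplectic families}

In the classification of Katz and Sarnak our family is symplectic. Iwaniec, Luo and Sarnak \cite{ils} studied its low-lying zeros and obtained the proportion $\frac89$ under the Generalized Riemann Hypothesis. The function $1-(1+a)^{-3}$ also occurs in the work of Soundararajan \cite{soun} on quadratic characters and of Kowalski and Michel \cite{km} on derivatives of odd modular $L$-functions. Conrey and Snaith \cite{cs} showed how the Ratios Conjecture produces such proportions from a quotient of zeta functions attached to the symmetry type. The symplectic quotient will appear, unconditionally, in Section \ref{secopt}.

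\subsection{The mollifier method}

Take real numbers $x_r\ll1$ supported on square-free $r\le K^a$, and set
\begin{align*}
M(f)=\sum_r\frac{x_r\lambda_f(r^2)}{\sqrt r},\qquad
\MM_j=\sumk h\Big(\frac kK\Big)\summ_{f\in H_k}\big(L(\hhalf,\sym f)M(f)\big)^j
\end{align*}
for $j=0,1,2$. The central values are real, so Cauchy's inequality shows that the proportion of them which are non-zero is at least
\begin{align}\label{ratio}
\MM_1^2/(\MM_0\MM_2).
\end{align}

Khan finds $\MM_2$ in two stages. He first proves a formula for the twisted second moment. This uses asymptotics for an average of Bessel functions, Weil's bound, and a triple Mellin integral for the off-diagonal. He then diagonalizes a quadratic form in the $x_r$ and treats six logarithmically weighted versions of it, with the help of the prime number theorem.

Balkanova and Frolenkov \cite{bf2} keep the second stage and change the first. They expand just one of the two $L$-values, and apply to the other the exact first moment formula of Zagier \cite{zag}, in the form given in \cite{bf1}. That formula contains central values of Zagier's $L$-series and hypergeometric functions, which they average by means of the Liouville--Green expansions of \cite{bf1}. They point out that this much already recovers Khan's result.

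We take from \cite{bf2} the idea of expanding only one $L$-value, and we shorten both stages. In Section \ref{secfirst} we derive Zagier's formula on the line $\Re(s)=\frac52$ and never continue it. On that line its arithmetic factors are trivially bounded. Its special functions are the Fourier coefficients of $\pm|\tau+\cos\theta|^{s-1}$, and to average them over $k$ we need to know only that this function is smooth near $\theta=0$ and $\theta=\pi$. This gives the first moment with twists up to $K^{2-\delta}$. Since $L(\frac12,\sym f)M(f)^2$ has length about $K^{1+2a}$, we obtain $\MM_2$ for $a<\frac12$ in Section \ref{secmoll}.

In Section \ref{secopt} we evaluate $\MM_2$ as a contour integral, in the manner of \cite{cs} and of Young's proof of Levinson's theorem \cite{young}. We give the mollifier a smooth cutoff and expand the cutoff as a Fourier integral, a device used for sieve weights by Green and Tao \cite{gt} and in \cite{poly}. The asymptotic formula then follows by dominated convergence.

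Besides the facts recalled above, the proof uses only the Hecke relations, the Petersson formula, and textbook properties of the gamma, zeta and Bessel functions. It does not use the bounds of Weil and Deligne or the prime number theorem.

\section{The first twisted moment}\label{secfirst}

Throughout, $K$ is large, $\LL=\log K$ and $e(x)=e^{2\pi ix}$. The notation $k\asymp K$ means that $k/K$ lies in a fixed compact subinterval of $(0,\infty)$ containing the support of $h$. Define
\begin{align*}
G_k(u)=2u\,\zeta(1+2u)\,e^{u^2}\,\frac{L_\infty(\frac12+u)}{L_\infty(\frac12)}.
\end{align*}

\begin{theorem}\label{first}
Fix $0<\delta<1$ and $A>0$. Let $W$ be a smooth function supported on $k\asymp K$, with $W^{(j)}\ll_j K^{-j}$ for all $j\ge0$. Then, uniformly for integers $1\le b\le K^{2-\delta}$,
\begin{align*}
\sumk W(k)\Big(\summ_{f\in H_k}L(\hhalf,\sym f)\lambda_f(b^2)-\Res_{u=0}\frac{G_k(u)}{u^2\,b^{1/2+u}}\Big)\ll K^{-A}.
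\end{align*}
\end{theorem}

\noindent The proof follows three lemmas.

\subsection{Approximate functional equation}

\begin{lemma}\label{afe}
For real $k\asymp K$, the function $G_k(u)$ is holomorphic in any fixed vertical strip, and there
\begin{align}\label{Gbound}
\partial_k^{\,j}G_k(u)\ll_j K^{\Re(u)-j}e^{-|u|^2/2}\qquad(j\ge0).
\end{align}
As $K\to\infty$ we have $G_k(u/\LL)\to e^u$, uniformly for $k\asymp K$ and bounded $u$. For $f\in H_k$,
\begin{align}\label{afeq}
L(\hhalf,\sym f)=\frac1{2\pi i}\int_{(2)}G_k(u)D_f(\hhalf+u)\frac{du}{u^2}=\sum_{n\ge1}\frac{\lambda_f(n^2)}{\sqrt n}V_k(n),
\end{align}
where, for any $A>0$ and $j\ge0$,
\begin{align}\label{Vbound}
V_k(n)=\frac1{2\pi i}\int_{(2)}G_k(v)n^{-v}\frac{dv}{v^2},\qquad \partial_k^{\,j}V_k(n)\ll_{j,A}K^{-j}\Big(\frac Kn\Big)^A.
\end{align}
\end{lemma}

\begin{proof}
Write $G_k(u)=G(u)R_k(u)$ with $R_k(u)=\Gamma(k-\frac12+u)/\Gamma(k-\frac12)$. The factor $G$ does not depend on $k$. It is entire, because the poles of $\Gamma(\frac34+\frac u2)$ are trivial zeros of $\zeta(1+2u)$. Also $G(0)=1$, and $G(u)\ll e^{-|u|^2}$ in the strip.

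We have $|R_k(u)|\le R_k(\Re(u))\ll K^{\Re(u)}$. For $j\ge1$ the bound $(\Gamma'/\Gamma)^{(j)}(z)\ll_j\Re(z)^{-j}$, valid for $\Re(z)\ge1$, gives $\partial_k^{\,j}\log R_k(u)\ll_j|u|K^{-j}$. Together these prove (\ref{Gbound}). The limit follows from $R_k(u)\sim k^u$ for bounded $u$.

The function $e^{u^2}L_\infty(\frac12+u)L(\frac12+u,\sym f)/u$ is odd, so its integral over $\Re(u)=2$ is $\pi i$ times its residue at $0$. This is (\ref{afeq}). For (\ref{Vbound}), move the line to $\Re(v)=A$ and use (\ref{Gbound}).
\end{proof}

\subsection{Petersson's formula and Poisson summation}

The Petersson formula \cite[Proposition 14.5]{ik} states that
\begin{align*}
\summ_{f\in H_k}\lambda_f(m)\lambda_f(n)=\delta_{m,n}+2\pi i^k\sum_{c\ge1}\frac{S(m,n;c)}cJ_{k-1}\Big(\frac{4\pi\sqrt{mn}}c\Big).
\end{align*}
We use it with the trivial bounds $|S(m,n;c)|\le c$ and $|J_n(x)|\le\min(1,x^n/n!)$ for $x\ge0$. In particular $\summ_{f\in H_k}1\to1$ as $k\to\infty$. For real $\tau$ define
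\begin{align*}
I_k(\tau,s)=2\pi i^k\int_0^\infty J_{k-1}(x)\cos(\tau x)\,x^{-s}\,dx .
\end{align*}
The next lemma is a form of Zagier's formula; compare \cite[Section 5]{bf1}.

\begin{lemma}\label{poisson}
Let $k\ge12$ be even, $b\ge1$ and $\Re(s)=\frac52$. Then
\begin{align}\label{zagier}
\summ_{f\in H_k}\lambda_f(b^2)D_f(s)=b^{-s}+(4\pi b)^{s-1}\sum_{t\in\mathbb Z}B_t(s)\,I_k\Big(\frac t{2b},s\Big),
\end{align}
where the $B_t(s)$ do not depend on $k$ and satisfy $|B_t(s)|\le\zeta(\frac32)$ and $B_{\pm2b}(s)=\zeta(2s-1)/\zeta(2s)$. Moreover, uniformly in $k$,
\begin{align}\label{crude}
I_k(\tau,s)\ll|s|^2(1+\tau^2)^{-1}.
\end{align}
\end{lemma}

\begin{proof}
Since $2J_n'=J_{n-1}-J_{n+1}$, the function $J_{k-1}$ and its first two derivatives are $O(\min(1,x^6))$. Hence $\phi(x)=2\pi i^k|x|^{-s}J_{k-1}(|x|)$ is a $C^2$ function on $\mathbb R$ with $\phi(0)=0$, and $\phi,\phi',\phi''\ll|s|^2(1+|x|)^{-5/2}$. Its Fourier transform is $\int\phi(x)e^{-i\tau x}dx=2I_k(\tau,s)$. This proves (\ref{crude}) and shows that Poisson summation applies to $\phi$.

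By the Petersson formula, the left side of (\ref{zagier}) equals
\begin{align*}
b^{-s}+\sum_{c\ge1}\frac1{2c}\Big(\frac{4\pi b}c\Big)^s\sum_{n\in\mathbb Z}S(n^2,b^2;c)\,\phi\Big(\frac{4\pi bn}c\Big).
\end{align*}
The double sum converges absolutely, because $\sum_c|J_{k-1}(4\pi bn/c)|\ll bn$ for $n\ge1$. Poisson summation in each residue class of $n$ modulo $c$ gives (\ref{zagier}), with
\begin{align*}
B_t(s)=\sum_{c\ge1}\frac{T_t(c)}{c^{1+s}},\qquad T_t(c)=\sum_{n\bmod c}S(n^2,b^2;c)\,e\Big(\frac{nt}c\Big).
\end{align*}
The bound for $B_t$ follows from $|T_t(c)|\le c^2$.

For $t=\pm2b$ we complete the square, as in \cite[Lemma 3.2]{khan}:
\begin{align*}
T_{\pm2b}(c)=\sum_{\substack{x,n\bmod c\\(x,c)=1}}e\Big(\frac{\bar x(n\pm bx)^2}c\Big)=\sum_{\substack{x,n\bmod c\\(x,c)=1}}e\Big(\frac{xn^2}c\Big).
\end{align*}
Write $c=c_1c_2^2$ with $c_1$ square-free. Sorting the fractions $x/c$ by their reduced denominators $d$, we find
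\begin{align*}
\sum_{d|c}\frac{T_{\pm2b}(d)}d=\frac1c\sum_{x,n\bmod c}e\Big(\frac{xn^2}c\Big)=\#\{n\bmod c:\ c\mid n^2\}=c_2 .
\end{align*}
Therefore $\zeta(s)B_{\pm2b}(s)=\sum_{c_1,c_2}c_1^{-s}c_2^{1-2s}=\zeta(s)\zeta(2s-1)/\zeta(2s)$.
\end{proof}

\subsection{The Bessel integral}

Put $\|W\|_j=\max_{0\le i\le j}K^i\sup|W^{(i)}|$.

\begin{lemma}\label{bessel}
Let $\Re(s)=\frac52$. For even $k\ge12$ we have
\begin{align}\label{dual}
2(4\pi)^{s-1}\zeta(2s-1)\,I_k(\pm1,s)=\zeta(2-2s)\frac{L_\infty(1-s)}{L_\infty(s)}.
\end{align}
Suppose that $0<\eta\le1$ and $\min(|\tau-1|,|\tau+1|)\ge2\eta^2$. Then for any smooth $W$ supported on $k\asymp K$ and any $j\ge0$,
\begin{align}\label{local}
\sumk W(k)I_k(\tau,s)\ll_j\|W\|_j\,K(\eta K)^{-j}(1+|\tau|)^{3/2}e^{|s|}.
\end{align}
\end{lemma}

\begin{proof}
Bessel's integral \cite[10.9.2]{nist} is $2\pi i^{k-1}J_{k-1}(x)=\int_{-\pi}^\pi e^{ix\cos\theta}\cos((k-1)\theta)\,d\theta$. Multiply it by $e^{i\tau x}$ and take imaginary parts. As $k$ is even, this gives
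\begin{align*}
2\pi i^kJ_{k-1}(x)\cos(\tau x)=-\int_{-\pi}^\pi\sin\big(x(\tau+\cos\theta)\big)\cos((k-1)\theta)\,d\theta .
\end{align*}
For $1<\Re(s)<2$ we have the absolutely convergent integral
\begin{align*}
\kappa(s):=\int_0^\infty x^{-s}\sin x\,dx=2^{-s}\sqrt\pi\,\frac{\Gamma(1-\frac s2)}{\Gamma(\frac{1+s}2)}.
\end{align*}
So in that strip Fubini's theorem gives
\begin{align}\label{fourier}
I_k(\tau,s)=-\kappa(s)\int_{-\pi}^\pi g(\theta)e^{i(k-1)\theta}d\theta,\qquad g(\theta)=\sgn(\tau+\cos\theta)\,|\tau+\cos\theta|^{s-1}.
\end{align}
Both sides are meromorphic for $1<\Re(s)<3$, so (\ref{fourier}) also holds on $\Re(s)=\frac52$. On this line $\kappa(s)\ll1$ by Stirling's formula.

When $\tau=1$ the integral in (\ref{fourier}) is Cauchy's beta integral \cite[5.12.5]{nist}, with the value
\begin{align*}
\frac{2^{2-s}\pi\,\Gamma(2s-1)}{\Gamma(s+k-1)\Gamma(s-k+1)}.
\end{align*}
Now $\Gamma(2s-1)=2^{2s-2}\pi^{-1/2}\Gamma(s-\frac12)\Gamma(s)$, and $\Gamma(s-k+1)\Gamma(k-s)=-\Gamma(s)\Gamma(1-s)$ for even $k$. Since $I_k$ is even in $\tau$, we obtain
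\begin{align*}
I_k(\pm1,s)=\pi\,\frac{\Gamma(s-\frac12)}{\Gamma(1-s)}\cdot\frac{\Gamma(1-\frac s2)\Gamma(k-s)}{\Gamma(\frac{1+s}2)\Gamma(s+k-1)}.
\end{align*}
The functional equation $\Gamma(s-\frac12)\zeta(2s-1)=\pi^{2s-3/2}\Gamma(1-s)\zeta(2-2s)$ now gives (\ref{dual}).

The proof of (\ref{local}) is that of Riemann's localization principle. Put $N=(1+|\tau|)^{3/2}e^{|s|}$, so that $g\ll N$ on $\mathbb R$. Let $\theta_0\in\pi\mathbb Z$. In the complex disc $|\theta-\theta_0|\le\eta$ we have $|\cos\theta-\cos\theta_0|\le\eta^2\le\frac12|\tau+\cos\theta_0|$. Hence
\begin{align*}
g(\theta)=g(\theta_0)\Big(1+\frac{\cos\theta-\cos\theta_0}{\tau+\cos\theta_0}\Big)^{s-1}
\end{align*}
extends holomorphically to the disc and is $O(N)$ there. Choose a smooth $\pi$-periodic function $\chi$ with $\chi^{(j)}\ll_j\eta^{-j}$, equal to $1$ within $\eta/4$ of $\pi\mathbb Z$ and supported within $\eta/2$ of $\pi\mathbb Z$. In (\ref{fourier}) write $g=\chi g+(1-\chi)g$.

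Cauchy's estimates give $(\chi g)^{(j)}\ll_jN\eta^{-j}$. Integrating by parts $j$ times, we see that $\chi g$ contributes $O_j(N(\eta K)^{-j})$ to each $I_k(\tau,s)$ with $k\asymp K$. On the support of $1-\chi$ we have $|1-e^{2i\theta}|\gg\eta$, and $j$ summations by parts give
\begin{align*}
\sumk W(k)e^{i(k-1)\theta}\ll_j\|W\|_j\,K(\eta K)^{-j}.
\end{align*}
Thus both parts satisfy (\ref{local}).
\end{proof}

\subsection{Proof of Theorem \ref{first}}

Use the integral in (\ref{afeq}) for the central value, and apply (\ref{zagier}) with $s=\frac12+u$. Put $\Phi(u)=G_k(u)b^{-1/2-u}$. By (\ref{dual}), the two terms $t=\pm2b$ of (\ref{zagier}), multiplied by $G_k(u)$, add up to
\begin{align*}
2u\,\zeta(1-2u)\,e^{u^2}\frac{L_\infty(\frac12-u)}{L_\infty(\frac12)}\,b^{u-1/2}=-\Phi(-u).
\end{align*}
Together with the term $b^{-s}$ they therefore contribute, for each $k$,
\begin{align*}
\frac1{2\pi i}\int_{(2)}\big(\Phi(u)-\Phi(-u)\big)\frac{du}{u^2}=\frac1{2\pi i}\Big(\int_{(2)}-\int_{(-2)}\Big)\Phi(u)\frac{du}{u^2}=\Res_{u=0}\frac{\Phi(u)}{u^2}.
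\end{align*}
This is the main term.

For every other $t$ we have $|t/2b\pm1|\ge1/2b\ge2\eta^2$, where $\eta=\frac12K^{-1+\delta/2}$. Let $T=K^{A+10}$. For $|t|\le T$ we apply (\ref{local}) to the weight $W(k)G_k(u)$, whose $j$-th norm is $O_j(K^2e^{-|u|^2/2})$ by (\ref{Gbound}). For $|t|>T$ we use (\ref{crude}). The Gaussian factor makes the integral over $u$ converge in both cases, and the total is
\begin{align*}
\ll_j b^{3/2}K^3\big(T^{5/2}K^{-j\delta/2}+b^2/T\big).
\end{align*}
This is $O(K^{-A})$ when $j$ is large enough. \qed

\section{The mollified moments}\label{secmoll}

Given complex $u,v$ and a prime $p$, write $\alpha=p^{-1/2-u}$ and $\beta=p^{-1/2-v}$. Let $\nu$ be the multiplicative function on cube-free integers with
\begin{align*}
\nu(p)=\alpha+\beta+\alpha\beta,\qquad \nu(p^2)=1+(\alpha+\beta)(1+\alpha)(1+\beta),
\end{align*}
and define the finite sums
\begin{align*}
Z_1(u)=\sum_r\frac{x_r}{r^{1+u}},\qquad Z_2(u,v)=\sum_{l,m}\frac{x_lx_m}{\sqrt{lm}}\,\nu(lm).
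\end{align*}

\begin{theorem}\label{moments}
Fix $0<a<\frac12$. With integrals over the circles $|u|=1/\LL$ and $|v|=2/\LL$, we have
\begin{align*}
\MM_1&=\sumk h\Big(\frac kK\Big)\frac1{2\pi i}\oint G_k(u)Z_1(u)\frac{du}{u^2}+o(K),\\
\MM_2&=\sumk h\Big(\frac kK\Big)\frac1{(2\pi i)^2}\oint\!\!\oint G_k(u)G_k(v)\zeta(1+u+v)Z_2(u,v)\frac{du\,dv}{u^2v^2}+o(K).
\end{align*}
\end{theorem}

\noindent Both formulas come from Theorem \ref{first}. For the second we need one local computation.

\subsection{The Hecke relations}

Take an indeterminate $X_p$ for each prime $p$. Define polynomials $X_n$ by $X_1=1$, by $X_{mn}=X_mX_n$ for $(m,n)=1$, and by
\begin{align}\label{hecke}
X_pX_{p^j}=X_{p^{j-1}}+X_{p^j}+X_{p^{j+1}}\qquad(j\ge1).
\end{align}
They form a basis of the polynomial ring. The Hecke relations say that the substitution $X_p\mapsto\lambda_f(p^2)$ sends $X_n$ to $\lambda_f(n^2)$. Let $E_u$ be the linear form with $E_u(X_b)=b^{-1/2-u}$, as in the main term of Theorem \ref{first}.

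\begin{lemma}\label{euler}
For square-free $l,m$ and $\Re(u+v)>0$ we have, with absolute convergence,
\begin{align*}
\sum_{n\ge1}\frac{E_u(X_lX_mX_n)}{n^{1/2+v}}=\zeta(1+u+v)\,\nu(lm).
\end{align*}
\end{lemma}

\begin{proof}
The form $E_u$ is multiplicative on polynomials in disjoint sets of variables. So the series is an Euler product, with factor $\sum_{j\ge0}\beta^jE_u(X_p^eX_{p^j})$ at $p$, where $p^e\,\|\,lm$. With $q=\alpha^{-1}+1+\alpha$, relation (\ref{hecke}) gives the following values of $E_u(X_p^eX_{p^j})$:
\begin{align*}
\begin{array}{c|ccc}
 & j=0 & j=1 & j\ge2\\ \hline
e=0 & 1 & \alpha & \alpha^j\\
e=1 & \alpha & q\alpha & q\alpha^j\\
e=2 & q\alpha & \alpha+q\alpha+q\alpha^2 & q^2\alpha^j
\end{array}
\end{align*}
After multiplication by $1-\alpha\beta$, the three factors become $1$, $\alpha+(1+\alpha)\beta$ and $1+\alpha+\alpha^2+(1+\alpha)^2\beta+(1+\alpha)\beta^2$. These are $1$, $\nu(p)$ and $\nu(p^2)$.
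\end{proof}

\subsection{Proof of Theorem \ref{moments}}

The formula for $\MM_1$ is immediate from Theorem \ref{first}.

In $\MM_2$, replace one of the two $L$-values by the series in (\ref{afeq}), and expand $M(f)^2$ as a sum over $l,m\le K^a$. Put $\delta=\frac12-a$. By (\ref{Vbound}) and the trivial bound for $\lambda_f$, both $L(\frac12,\sym f)$ and $M(f)$ are at most $K^{O(1)}$ in size, and the terms with $n>K^{1+\delta}$ contribute $O(K^{-A})$ for any $A$.

For the remaining $n$, relation (\ref{hecke}) shows that $X_lX_mX_n$ is a sum of at most $3^{\omega(l)+\omega(m)}$ basis elements $X_b$, each with $b\le lmn\le K^{2-\delta}$. Here $\omega$ counts prime factors. Apply Theorem \ref{first} to each $b$, with $W(k)=K^{-1}h(k/K)V_k(n)$. This weight is admissible uniformly in $n$, by (\ref{Vbound}) with $A=1$. Then restore the terms $n>K^{1+\delta}$ to the main term, using (\ref{Vbound}) again. Up to $O(K^{-A})$ we obtain
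\begin{align*}
\sumk h\Big(\frac kK\Big)\frac1{2\pi i}\oint G_k(u)\sum_{l,m,n}\frac{x_lx_mV_k(n)}{\sqrt{lmn}}E_u(X_lX_mX_n)\frac{du}{u^2}.
\end{align*}
By the definition of $V_k$ and Lemma \ref{euler}, the sum over $l,m,n$ equals
\begin{align*}
\frac1{2\pi i}\int_{(2)}G_k(v)\zeta(1+u+v)Z_2(u,v)\frac{dv}{v^2}.
\end{align*}
Move the line to $\Re(v)=-\frac12$. The poles crossed are $v=0$ and $v=-u$, and they give the integral over $|v|=2/\LL$. On the new line $|\alpha|,|\beta|\le1$, so $|\nu(lm)|\le3^{\omega(l)+\omega(m)}$ and $Z_2(u,v)\ll K^{a+\epsilon}$ for any $\epsilon>0$. By (\ref{Gbound}), this line contributes $O(\LL K^{1/2+a+\epsilon})=o(K)$ to $\MM_2$. \qed

\section{Optimizing the mollifier}\label{secopt}

Fix a smooth real function $P$ with compact support in $(-\infty,a)$, and take
\begin{align*}
x_r=\mu(r)\rho(r)P\Big(\frac{\log r}{\LL}\Big),\qquad \rho(r)=\prod_{p|r}\big(1+p^{-1/2}+p^{-1}\big)^{-1}.
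\end{align*}
The factor $\rho$ makes $1-\rho(p)\lambda_f(p^2)p^{-1/2}$ proportional to the reciprocal of the Euler factor of $L(s,\sym f)$ at $s=\frac12$. Since $\rho(p)=1+O(p^{-1/2})$, the product
\begin{align*}
C=\prod_p\frac{1-\rho(p)/p}{1-1/p}
\end{align*}
converges to a positive number. We shall show that, as $K\to\infty$,
\begin{align}
\label{M1}\MM_1/\MM_0&\to C\big(P(0)-P'(0)\big),\\
\label{M2}\MM_2/\MM_0&\to C^2\Big(\big(P(0)-P'(0)\big)^2+\frac13\int_0^aP''(\xi)^2d\xi\Big).
\end{align}
Note that $\MM_0\sim\sumk h(k/K)\asymp K$.

\subsection{Change of variables}

The transform $\widetilde P(z)=\int P(\xi)e^{z\xi}d\xi$ decays faster than any power of $|z|$ on vertical lines, and by Fourier inversion
\begin{align}\label{inv}
P^{(j)}(\xi)=\frac1{2\pi i}\int_{(3)}\widetilde P(z)(-z)^je^{-z\xi}dz .
\end{align}
In Theorem \ref{moments} replace $u,v$ by $u/\LL,v/\LL$. From now on $|u|=1$, $|v|=2$, $\Re(z)=\Re(w)=3$, and
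\begin{align*}
\alpha=p^{-1/2-u/\LL},\quad\beta=p^{-1/2-v/\LL},\quad\gamma=p^{-1/2-z/\LL},\quad\gamma'=p^{-1/2-w/\LL}.
\end{align*}
For large $K$, all four have modulus at most $p^{-2/5}$.

Put $\zeta_*(s)=\LL^{-1}\zeta(1+s/\LL)$. Then $\zeta_*(s)\to1/s$ locally uniformly for $s\ne0$, and
\begin{align}\label{zeta}
\zeta_*(s)\ll1,\qquad 1/\zeta_*(s)\ll|s|^2\qquad(\Re(s)\ge1).
\end{align}
Indeed, $|\zeta(1+s/\LL)|^{\pm1}\le\zeta(1+1/\LL)\ll\LL$. This gives the first bound, and also the second unless $|s|/\LL$ is smaller than a fixed constant. In that case the Laurent expansion of $\zeta$ at $1$ gives $1/\zeta_*(s)\ll|s|$.

\subsection{Evaluating $\MM_1$}

By (\ref{inv}),
\begin{align*}
\LL Z_1\Big(\frac u\LL\Big)=\frac1{2\pi i}\int_{(3)}\frac{\widetilde P(z)A_1}{\zeta_*(u+z)}\,dz,\qquad A_1=\prod_p\frac{1-\rho(p)\alpha\gamma}{1-\alpha\gamma}.
\end{align*}
The factors of $A_1$ are $1+O(p^{-6/5})$ uniformly. So $A_1$ is bounded, and it tends to $C$ for fixed $u$ and $z$. Recall that $G_k(u/\LL)\to e^u$ uniformly in $k$. By (\ref{zeta}) and dominated convergence,
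\begin{align*}
\frac{\MM_1}{\MM_0}\to\frac C{2\pi i}\int_{(3)}\widetilde P(z)\Res_{u=0}\frac{e^u(u+z)}{u^2}\,dz=\frac C{2\pi i}\int_{(3)}\widetilde P(z)(1+z)\,dz .
\end{align*}
In view of (\ref{inv}), this is (\ref{M1}).

\subsection{Evaluating $\MM_2$}

Insert (\ref{inv}) for both $x_l$ and $x_m$ in $Z_2$. The sum over $l$ and $m$ becomes $\prod_pF_p$, where
\begin{align*}
F_p&=1-\rho(p)(\gamma+\gamma')\nu(p)+\rho(p)^2\gamma\gamma'\nu(p^2)\\
&=1-(\alpha+\beta)(\gamma+\gamma')+\gamma\gamma'+O(p^{-6/5}).
\end{align*}
Therefore
\begin{align*}
\LL^3Z_2\Big(\frac u\LL,\frac v\LL\Big)=\frac1{(2\pi i)^2}\int_{(3)}\int_{(3)}\frac{\widetilde P(z)\widetilde P(w)\,A_2\,\zeta_*(z+w)\,dz\,dw}{\zeta_*(u+z)\zeta_*(u+w)\zeta_*(v+z)\zeta_*(v+w)},
\end{align*}
with
\begin{align*}
A_2=\prod_p\frac{F_p\,(1-\gamma\gamma')}{(1-\alpha\gamma)(1-\alpha\gamma')(1-\beta\gamma)(1-\beta\gamma')}=\prod_p\big(1+O(p^{-6/5})\big).
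\end{align*}
Thus $A_2$ is bounded. For fixed $u,v,z,w$, each of $\alpha,\beta,\gamma,\gamma'$ tends to $y=p^{-1/2}$, and so
\begin{align*}
F_p\to1-2\rho(p)y^2(2+y)+\rho(p)^2y^2\big(1+2y(1+y)^2\big)=(1-y^2)\big(1-\rho(p)y^2\big)^2 .
\end{align*}
To check the equality, multiply by $\rho(p)^{-2}=(1+y+y^2)^2$; both sides become $1+2y-2y^3-y^4$. It follows that $A_2\to C^2$.

In Theorem \ref{moments} the change of variables produces a factor $\LL^2$, and the zeta function there becomes $\LL\zeta_*(u+v)$, with $1\le|u+v|\le3$. Put $Q(u)=e^u(u+z)(u+w)$. By (\ref{zeta}) and dominated convergence,
\begin{align}\label{limit}
\frac{\MM_2}{\MM_0}\to\frac{C^2}{(2\pi i)^2}\int_{(3)}\int_{(3)}\frac{\widetilde P(z)\widetilde P(w)}{z+w}\Big(\Res_{v=0}\,\Res_{u=0}\frac{Q(u)Q(v)}{u^2v^2(u+v)}\Big)dz\,dw .
\end{align}
The first Taylor coefficients of $Q$ are
\begin{align*}
q_0=zw,\quad q_1=zw+z+w,\quad q_2=\frac{zw}2+z+w+1,\quad q_3=\frac{zw}6+\frac{z+w}2+1 .
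\end{align*}
Since $1/(u+v)=1/v-u/v^2+\cdots$, the iterated residue is
\begin{align*}
q_1q_2-q_0q_3=(z+w)(1+z)(1+w)+\tfrac13z^2w^2 .
\end{align*}
By (\ref{inv}), the first term contributes $C^2(P(0)-P'(0))^2$ to (\ref{limit}). For the second, write $1/(z+w)=\int_0^\infty e^{-(z+w)\xi}d\xi$. Then (\ref{inv}) shows that it contributes $\frac13C^2\int_0^\infty P''(\xi)^2d\xi$. This proves (\ref{M2}).

\subsection{Proportion of non-vanishing}

Integration by parts gives
\begin{align*}
P(0)-P'(0)=\int_0^a(1+\xi)P''(\xi)\,d\xi .
\end{align*}
On $[0,\infty)$ we may take $P''$ to be any smooth real function $\varphi$ with compact support in $(0,a)$: let $P(\xi)=\int_\xi^\infty(y-\xi)\varphi(y)\,dy$ for $\xi\ge-1$, and cut $P$ off smoothly further to the left. For each such $\varphi$, (\ref{M1}) and (\ref{M2}) give the limit of (\ref{ratio}) as $K\to\infty$, provided $\varphi\neq0$.

Now let $\varphi$ tend to $1+\xi$ in $L^2(0,a)$, which is the best choice by Cauchy's inequality. Both $P(0)-P'(0)$ and $\int_0^aP''(\xi)^2d\xi$ tend to
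\begin{align*}
Y=\int_0^a(1+\xi)^2d\xi=\frac{(1+a)^3-1}3,
\end{align*}
so the limit of (\ref{ratio}) tends to
\begin{align*}
\frac{Y^2}{Y^2+Y/3}=1-\frac1{(1+a)^3}.
\end{align*}
This holds for every $a<\frac12$. Hence the lower limit of the proportion of non-zero central values is at least $\frac{19}{27}$. For fixed $a<\frac12$ this is strictly greater than $1-(1+a)^{-3}$, and Theorem \ref{main} follows. \qed

\end{document}
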